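\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Embedding by Layers: Polylogarithmic and Sublogarithmic Bounds for the Isometric Ramsey Problem in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartal, Linial, Mendel and Naor asked for the largest number $R_1(n)$ such that every $n$-point metric space has a subspace of that size which embeds isometrically into $\ell_1$. Their work gives $4\le R_1(n)=O(\log n)$.

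We embed suitable rapidly converging sequences into $\ell_1$ exactly, one coordinate at a time, and we also study random metrics. This gives three results. (1) Every $n$-point metric space with integer distances at most $2^{2^{(\log n)^{1/7}}}$ has a subspace of size $\Omega((\log n)^{1/7})$ that embeds isometrically into $\ell_1$. (2) Every $n$-point metric space, with no restriction on its distances, has a subspace of this size that embeds with distortion $1+2^{-2^{(\log n)^{1/7}}}$. (3) The largest subspace of a random metric space that embeds isometrically into $\ell_1$ has size $(4+o(1))\log n/\log\log n$. Hence $R_1(n)=o(\log n)$, although the answer is $\Theta(\log n)$ for every fixed distortion strictly between $1$ and $2$.

For integer metrics in a doubly exponential range, the answer to the question is therefore $(\log n)^{\Theta(1)}$. We do not obtain an isometric lower bound for arbitrary real distances.
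\end{abstract}

\section{Introduction}

\paragraph{Metric Ramsey functions.}
Bourgain, Figiel and Milman \cite{bfm} proved a nonlinear form of Dvoretzky's theorem: every finite metric space has a large subspace that is nearly Euclidean. Let $R_p(\alpha,n)$ be the largest $k$ such that every $n$-point metric space has a $k$-point subspace that embeds into $\ell_p$ with distortion at most $\alpha$. For $1\le p\le 2$, this function has order $\log n$ when $1<\alpha<2$, and it is at least a power of $n$ when $\alpha>2$ \cite{bfm,blmn-annals,blmn-low}.

\paragraph{The isometric problem.}
The function $R_p(n):=R_p(1,n)$ was studied by Bartal, Linial, Mendel and Naor \cite{blmn-low}. There are three cases.

\emph{1. The target $\ell_\infty$.} Every finite metric space embeds isometrically, so $R_\infty(n)=n$.

\emph{2. The targets $\ell_p$ with $1<p<\infty$.} Here $R_p(n)=3$ for all $n\ge3$ \cite{blmn-low}. The examples are small perturbations of subsets of a line.

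\emph{3. The target $\ell_1$.} Every four-point metric space embeds isometrically \cite{deza-laurent}, and random graphs give $R_1(n)=O(\log n)$ \cite{blmn-low}. Determining $R_1(n)$ is posed as an open problem in \cite[Sec.~1]{blmn-low}. We know of no published improvement of either bound.

The third case does not follow from the almost isometric theory. The subspaces found in \cite{bfm} are close to ultrametric spaces. Such a subspace can lie arbitrarily close to the cone of $\ell_1$-metrics and still be outside it (Ex.~\ref{ex:five}). The difficulty comes from triangles that are degenerate or almost degenerate, and it is already present for integer distances of size polynomial in $n$.

\paragraph{Other related work.}
Selecting a point and then shrinking the set of remaining candidates is the method of \cite{bfm}. The alternative between almost equilateral and lacunary subspaces is studied in \cite{blmn-dich}, and Lem.~\ref{lem:cluster} below is a version of it. Making a function of a triple almost independent of its last point is the idea of Erd\H{o}s and Rado \cite{erdos-rado}. Our upper bound rests on the small volume of the set of correlation matrices. The corresponding asymptotics for the elliptope and the cut polytope are given by Avis, Devroye and Deza \cite{avis}. We prove directly the estimate that we need.

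\paragraph{Our contributions.}
Let $R_1(n;D)$ be defined like $R_1(n)$, but for metric spaces whose nonzero distances lie in $\{1,\dots,D\}$. For $t\ge4$, put
\[
\kappa(n,t):=\min\Big\{(\log n)^{1/7},\ \Big(\frac{\log n}{\log\log t}\Big)^{1/6}\Big\}.
\]
\begin{enumerate}[label=(\roman*)]
\item We give a sufficient condition for a sequence to embed isometrically into $\ell_1$ (Thm.~\ref{thm:layers}). It allows degenerate triangles, and the embedding is given by an explicit recursion. \label{c1}
\item We show that a large metric space has either an almost equilateral subspace or a sequence satisfying this condition, provided that its Gromov products do not occupy too many orders of magnitude (Props.~\ref{prop:overlap} and \ref{prop:extract}). \label{c2}
\end{enumerate}
Items \ref{c1} and \ref{c2} yield the following lower bounds.
\begin{enumerate}[label=(\roman*),resume]
\item $R_1(n;D)=\Omega(\kappa(n,D))$. A similar bound holds for real metrics with few distinct distances (Thm.~\ref{thm:isometric} and Cor.~\ref{cor:integer}). \label{c3}
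\item $R_1(1+\eps,n)=\Omega(\kappa(n,1/\eps))$, so the loss in $1/\eps$ is only doubly logarithmic (Thm.~\ref{thm:almost}). For comparison, the bound of \cite{bfm} is $\Omega(\eps\log n/\log(2/\eps))$, which is trivial once $\eps\le1/\log n$. \label{c4}
\end{enumerate}
In the other direction:
\begin{enumerate}[label=(\roman*),resume]
\item We solve the problem asymptotically for random metrics (Thm.~\ref{thm:random}). It follows that
\[
R_1(n)\le(4+o(1))\frac{\log n}{\log\log n},
\]
and that $R_1(n;D)=(\log n)^{\Theta(1)}$ whenever $\log n\le D\le 2^{2^{(\log n)^{1-\gamma}}}$ for a fixed $\gamma>0$ (Cor.~\ref{cor:upper}). \label{c5}
\end{enumerate}
These results fall short of determining $R_1(n)$. The isometric lower bound needs a hypothesis on the distances, and its exponent does not match that of the upper bound.

\paragraph{Organization.}
Sec.~\ref{sec:prelim} recalls Gromov products and two facts about $\ell_1$-metrics. Sec.~\ref{sec:layers} treats items \ref{c1} and \ref{c2}, Sec.~\ref{sec:consequences} treats items \ref{c3} and \ref{c4}, and Sec.~\ref{sec:random} treats item \ref{c5}. Sec.~\ref{sec:discussions} lists the questions that remain.

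\section{Preliminaries}\label{sec:prelim}

We fix notation for Gromov products (Sec.~\ref{sec:gromov}) and recall one necessary and one sufficient condition for embeddability into $\ell_1$ (Sec.~\ref{sec:criteria}).

\begin{convention}
All metric spaces are finite. Logarithms are to base $2$. The letters $c$ and $C$ denote positive absolute constants.
\end{convention}

\subsection{Gromov products and scales}\label{sec:gromov}

The \textbf{Gromov product} of $y$ and $z$ at $x$, in a metric space $(X,d)$, is
\[
(y|z)_x:=\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big).
\]
By the triangle inequality, $0\le (y|z)_x\le\min\{d(x,y),d(x,z)\}$. Also $(y|y)_x=d(x,y)$.

\begin{definition}\label{def:scales}
An integer $m$ is a \textbf{scale} of $X$ if $(y|z)_x\in[2^m,2^{m+1})$ for some distinct $x,y,z\in X$. We write $s(X)$ for the number of scales, or $1$ if there are none.
\end{definition}

\begin{example}\label{ex:scales}
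If all nonzero distances lie in $\{1,\dots,D\}$, then every nonzero Gromov product lies in $[\frac12,D]$. Thus $s(X)\le\log D+2$. If $X$ has at most $K$ distinct nonzero distances, then $s(X)\le K^3$.
\end{example}

\subsection{Criteria for embeddability into $\ell_1$}\label{sec:criteria}

We call $X$ \textbf{$\ell_1$-embeddable} if it is isometric to a subset of $\ell_1$. Equivalently, there are sets $A_x$ in a finite measure space such that $d(x,y)=\mu(A_x\triangle A_y)$ \cite[Sec.~4.2]{deza-laurent}. The next two lemmas are classical \cite[Ch.~6]{deza-laurent}.

\begin{lemma}\label{lem:psd}
If $X$ is $\ell_1$-embeddable and $o\in X$, then the matrix $\big((x|y)_o\big)_{x,y\ne o}$ is positive semidefinite.
\end{lemma}
\begin{proof}
It is the Gram matrix, in $L_2(\mu)$, of the indicator functions of the sets $A_x\triangle A_o$.
\end{proof}

\begin{lemma}\label{lem:sphere}
Suppose that $\diam X\le2\theta$ and that the matrix $\big(\cos\frac{\pi d(x,y)}{2\theta}\big)_{x,y\in X}$ is positive semidefinite. Then $X$ is $\ell_1$-embeddable.
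\end{lemma}
\begin{proof}
The matrix is the Gram matrix of unit vectors $v_x$. The angle between $v_x$ and $v_y$ is $\pi d(x,y)/2\theta$. Let $A_x:=\{g:\langle g,v_x\rangle>0\}$. The standard Gaussian measure of $A_x\triangle A_y$ is this angle divided by $\pi$, which is $d(x,y)/2\theta$.
\end{proof}

We call a $k$-point space \textbf{almost equilateral} if, for some $\theta>0$, all its nonzero distances lie in $[\theta,(1+\frac1{2k})\theta]$.

\begin{corollary}\label{cor:equilateral}
An almost equilateral space is $\ell_1$-embeddable.
\end{corollary}
\begin{proof}
The matrix in Lem.~\ref{lem:sphere} has diagonal entries $1$, and its other entries have absolute value at most $\pi/4k$. It is therefore diagonally dominant.
\end{proof}

\section{Layered embeddings and stable sequences}\label{sec:layers}

We first embed a special class of sequences into $\ell_1$ (Sec.~\ref{sec:embedding}). We then find such sequences in two steps (Secs.~\ref{sec:overlap} and \ref{sec:extract}).

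\subsection{Embedding by layers}\label{sec:embedding}

The aim of this subsection is Thm.~\ref{thm:layers}.

\paragraph{Pointed sequences.}
A \textbf{pointed sequence} of length $L$ is a list $(x_1,\dots,x_L;o)$ of distinct points of a metric space. We put
\[
r_j:=d(x_j,o),\qquad \rho_{ij}:=(x_i|x_j)_o,\qquad a_{ij}:=(x_i|o)_{x_j}=r_j-\rho_{ij}.
\]
Thus $\rho_{jj}=r_j$, the numbers $\rho_{ij}$ and $a_{ij}$ are nonnegative, and $d(x_i,x_j)=r_i+r_j-2\rho_{ij}$. Substituting the last formula into the definition of the Gromov product gives
\begin{equation}\label{eq:identities}
(x_i|x_l)_{x_j}=a_{ij}+\rho_{il}-\rho_{jl},\qquad
(x_i|x_j)_{x_l}=r_l+\rho_{ij}-\rho_{il}-\rho_{jl}.
\end{equation}

\begin{definition}\label{def:stable}
A pointed sequence of length $L$ is
\begin{enumerate}[label=(\roman*)]
\item \textbf{lacunary} if $r_{j+1}\le r_j/16$ for all $j<L$;
\item \textbf{overlapping} if $\rho_{ij}\ge2r_{j+1}$ for all $i<j<L$;
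\item \textbf{$\eta$-stable} if, for all $i<j<l\le L$,
\begin{align}
\abs{\rho_{il}-\rho_{jl}}&\le\eta\,a_{ij},\label{eq:stable1}\\
\rho_{il}+\rho_{jl}&\ge r_l-\rho_{ij}.\label{eq:stable2}
\end{align}
\end{enumerate}
\end{definition}

Lacunarity and $\eta$-stability pass to subsequences with the same point $o$. By Eqn.~(\ref{eq:identities}), the inequalities (\ref{eq:stable1}) and (\ref{eq:stable2}) are respectively equivalent to
\begin{equation}\label{eq:stable-products}
\abs{(x_i|x_l)_{x_j}-(x_i|o)_{x_j}}\le\eta\,(x_i|o)_{x_j},
\qquad
(x_i|x_j)_{x_l}\le2\,(x_i|x_j)_o .
\end{equation}
So stability says that two Gromov products change in a controlled way when $o$ is replaced by a later point of the sequence. The control is \emph{relative}, which is what will allow us to handle degenerate triangles.

\begin{example}\label{ex:five}
Lacunarity alone does not imply embeddability. Take any $r_1>r_2>r_3>r_4>0$ and define a metric on $\{x_1,\dots,x_4,o\}$ by
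\[
d(x_i,x_j)=r_i+r_j,\qquad d(x_i,x_4)=d(x_i,o)=r_i,\qquad d(x_4,o)=r_4
\]
for distinct $i,j\le3$. Suppose that the space is represented by sets, with $A_o=\emptyset$. Then $A_{x_1},A_{x_2},A_{x_3}$ are disjoint up to null sets, since $\rho_{ij}=0$ for distinct $i,j\le 3$. Each of them contains half of $A_{x_4}$, since $\rho_{i4}=r_4/2$. This is impossible, however quickly the $r_j$ decrease.
\end{example}

\paragraph{The layers.}
We use one coordinate for each point $x_l$. This coordinate is supported on $x_1,\dots,x_l$ and is largest at $x_l$.

\begin{theorem}[Embedding by layers]\label{thm:layers}
A pointed sequence $(x_1,\dots,x_k;o)$ that is lacunary, overlapping and $2^{-k}$-stable embeds isometrically into $\ell_1^k$.
\end{theorem}

\begin{proof}
For $j=k,k-1,\dots,1$ in turn, and for all $i\le j$, define
\begin{equation}\label{eq:recursion}
m_{ij}:=\rho_{ij}-\sum_{l>j}\min\{m_{il},m_{jl}\}.
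\end{equation}
We claim that
\begin{equation}\label{eq:claim}
0\le m_{ij}\le m_{jj}\le r_j\qquad\text{for all }i\le j .
\end{equation}
We argue by descending induction on $j$. For $j=k$ the sum in (\ref{eq:recursion}) is empty, and the claim reads $0\le\rho_{ik}\le r_k$.

Let $j<k$. By the induction hypothesis and lacunarity, the sum in (\ref{eq:recursion}) lies between $0$ and $\sum_{l>j}r_l\le2r_{j+1}$. We have $\rho_{ij}\ge2r_{j+1}$: for $i<j$ because the sequence is overlapping, and for $i=j$ because it is lacunary. Hence $0\le m_{ij}\le\rho_{ij}\le r_j$.

It remains to show that $m_{ij}\le m_{jj}$ for $i<j$. For $l>j$, put $e_l:=\abs{m_{jl}-m_{il}}$. Subtracting two instances of (\ref{eq:recursion}) gives
\begin{equation}\label{eq:slack}
m_{jj}-m_{ij}=a_{ij}-\sum_{l>j}\big(m_{jl}-\min\{m_{il},m_{jl}\}\big)\ \ge\ a_{ij}-\sum_{l>j}e_l .
\end{equation}
Next, apply (\ref{eq:recursion}) to $m_{jl}$ and to $m_{il}$. Since taking the minimum with a fixed number is $1$-Lipschitz, (\ref{eq:stable1}) gives
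\[
e_l\le\abs{\rho_{jl}-\rho_{il}}+\sum_{t>l}\big\lvert\min\{m_{jt},m_{lt}\}-\min\{m_{it},m_{lt}\}\big\rvert
\le2^{-k}a_{ij}+\sum_{t>l}e_t .
\]
Thus the tails $E_l:=\sum_{t\ge l}e_t$ satisfy $E_{k+1}=0$ and $E_l\le2^{-k}a_{ij}+2E_{l+1}$. It follows that
\[
E_{j+1}\le(2^{k-j}-1)\,2^{-k}a_{ij}\le a_{ij}.
\]
Together with (\ref{eq:slack}), this proves (\ref{eq:claim}).

Now send $o$ to $0$, and send $x_i$ to the nonnegative vector
\[
v_i:=(0,\dots,0,m_{ii},m_{i,i+1},\dots,m_{ik})\in\R^k .
\]
For $i\le j$, Eqns.~(\ref{eq:claim}) and (\ref{eq:recursion}) give
\[
\sum_{l=1}^k\min\{v_i(l),v_j(l)\}=m_{ij}+\sum_{l>j}\min\{m_{il},m_{jl}\}=\rho_{ij}.
\]
Taking $i=j$ shows that $\norm{v_j}_1=r_j$. Since $\abs{u-v}=u+v-2\min\{u,v\}$, we conclude that $\norm{v_i-v_j}_1=r_i+r_j-2\rho_{ij}=d(x_i,x_j)$.
\end{proof}

\subsection{Overlapping subsequences}\label{sec:overlap}

The proof above did not use (\ref{eq:stable2}). We use it here to obtain the overlapping property at a polynomial cost. The point is that two later points which both have a small product with $x_i$ must have a large product with each other.

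\begin{proposition}\label{prop:overlap}
Let $k\ge2$. Every lacunary, $\eta$-stable pointed sequence of length $k^3$ has an overlapping subsequence of length $k$.
\end{proposition}

\begin{proof}
Split $\{1,\dots,k^3\}$ into consecutive intervals $J_1,\dots,J_k$ of length $k^2$. Let $t_b$ be the last element of $J_b$. We try to choose $j_1\in J_1,\dots,j_k\in J_k$, in this order, so that
\begin{equation}\label{eq:greedy}
\rho_{j_aj_b}\ge r_{t_b}/8\qquad\text{for all }a<b .
\end{equation}

\textbf{Case 1.} All $k$ choices can be made. For $a<b<k$ we have $j_{b+1}>t_b$, so lacunarity gives
\[
\rho_{j_aj_b}\ge r_{t_b}/8\ge2r_{j_{b+1}}.
\]
Hence the chosen subsequence is overlapping.

\textbf{Case 2.} The indices $j_1,\dots,j_{b-1}$ have been chosen, and no $j_b\in J_b$ satisfies (\ref{eq:greedy}). Then $b\ge2$, and every $j\in J_b$ has $\rho_{j_aj}<r_{t_b}/8$ for some $a<b$. By the pigeonhole principle there are an index $i\in\{j_1,\dots,j_{b-1}\}$ and a $k$-element set $J\subset J_b$ such that $\rho_{ij}<r_{t_b}/8$ for all $j\in J$. Let $j<l$ lie in $J$. Applying (\ref{eq:stable2}) to $i<j<l$, and using $r_{t_b}\le r_l$, we get
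\[
\rho_{jl}\ge r_l-\rho_{ij}-\rho_{il}>r_l-\tfrac14r_{t_b}\ge\tfrac34r_l .
\]
If $l'$ is the element of $J$ that follows $l$, then $2r_{l'}\le r_l/8<\rho_{jl}$. Hence the subsequence indexed by $J$ is overlapping.
\end{proof}

\subsection{Extraction of stable sequences}\label{sec:extract}

In this subsection we fix $k\ge2$ and put
\[
Q:=(13k)^{13k^2},\qquad L:=k^3 .
\]
We use the standard bound for Ramsey numbers: if the pairs of a set with $q^{qk}$ elements are colored with $q\ge2$ colors, then some $k$-element subset is monochromatic \cite{grs}.

\begin{lemma}\label{lem:cluster}
Suppose that $X$ has no almost equilateral $k$-point subspace. Let $V\subset X$ have diameter $R>0$. Then there are $x\in V$ and $W\subset V$ such that
\[
\abs W\ge\frac{\abs V}{2Q},\qquad \diam W\le\frac R{50},\qquad d(x,w)\ge\frac R2\ \text{ for all }w\in W .
\]
\end{lemma}

\begin{proof}
Take two points of $V$ at distance $R$. Every point of $V$ is at distance at least $R/2$ from one of them. So one of them, say $x$, is such that $U:=\{z\in V:d(x,z)\ge R/2\}$ contains at least half of $V$.

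Let $Y$ be a maximal subset of $U$ with pairwise distances at least $R/100$. The interval $[R/100,R]$ is covered by at most $(2k+1)\ln100+1\le13k$ intervals of the form $[\theta,(1+\frac1{2k})\theta]$. Color each pair in $Y$ by an interval that contains its distance. A monochromatic $k$-element set would be almost equilateral, so $\abs Y<Q$.

By maximality, the balls of radius $R/100$ centered in $Y$ cover $U$. Let $W$ be the largest intersection of one of these balls with $U$.
\end{proof}

The next proposition has a parameter $\delta$. The case $\delta=0$ gives the isometric results, and the case $\delta>0$ gives the almost isometric one.

\begin{proposition}\label{prop:extract}
Let $0\le\delta\le\frac1{16}$. Put $\sigma:=s(X)$ if $\delta=0$, and $\sigma:=\log(2/\delta)+2$ if $\delta>0$. Suppose that
\[
\log\abs X\ge Ck^6(k+\log\sigma),
\]
and that $X$ has no almost equilateral $k$-point subspace. Then there are distinct points $x_1,\dots,x_L,o\in X$ and a metric $d'$ on them such that
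\begin{enumerate}[label=(\roman*)]
\item $d\le d'\le(1+4\delta)d$;
\item $(x_1,\dots,x_L;o)$ is lacunary and $2^{-k}$-stable with respect to $d'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta:=2^{-k}$. Partition $[0,\infty)$ into \emph{cells}: the set $\{0\}$, and the intervals
\[
\big[2^m(1+t\eta),\,2^m(1+(t+1)\eta)\big),\qquad m\in\mathbb Z,\quad t=0,\dots,2^k-1 .
\]
Any two numbers $u,u'$ in the same cell satisfy $\abs{u-u'}\le\eta u$.

\textbf{Step 1: choosing the points.} Put $V_0:=X$. For $j=1,\dots,L$, let $R_j:=\diam V_{j-1}$, and apply Lem.~\ref{lem:cluster} to $V_{j-1}$ to obtain $x_j$ and $W_j$. For each $i<j$, consider the two functions on $W_j$ given by
\[
f_{ij}(z):=(x_i|z)_{x_j}+\delta R_j,\qquad g_{ij}(z):=(x_i|x_j)_z+\delta R_j .
\]
We claim that each of them meets at most $\sigma$ dyadic intervals $[2^m,2^{m+1})$. For $\delta=0$ this holds by Defn.~\ref{def:scales}. For $\delta>0$, both Gromov products are at most $d(x_j,z)\le R_j$, so the values lie in $[\delta R_j,2R_j]$, and the claim follows.

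Hence each function meets at most $1+\sigma2^k\le P$ cells, where $P:=\sigma2^{k+1}$. Choose $V_j\subset W_j$, as large as possible, so that each of these $2(j-1)$ functions maps $V_j$ into a single cell. Then
\[
\abs{V_j}\ge\frac{\abs{V_{j-1}}}{2Q\,P^{2(j-1)}},
\qquad\text{and so}\qquad
\abs{V_j}\ge\frac{\abs X}{(2Q)^LP^{L^2}} .
\]
The logarithm of the last denominator is $O(k^5\log k)+k^6(k+1+\log\sigma)$. For a suitable $C$, every $V_j$ therefore has at least two points, and the construction can be carried out. Finally, choose $o\in V_L$ and write $x_{L+1}:=o$.

Whenever $j<l\le L+1$, we have $x_l\in V_j$. Thus
\begin{equation}\label{eq:radii}
R_j/2\le d(x_j,x_l)\le R_j\quad(j<l\le L+1),\qquad R_{j+1}\le R_j/50\quad(j<L).
\end{equation}

\textbf{Step 2: the metric $d'$.} For $j<l\le L+1$, define
\[
d'(x_j,x_l):=d(x_j,x_l)+2\delta R_j .
\]
Since the $R_j$ decrease, the added term satisfies the ultrametric inequality. So $d'$ is a metric, and (i) follows from (\ref{eq:radii}). Also by (\ref{eq:radii}),
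\[
\frac{d'(x_{j+1},o)}{d'(x_j,o)}\le\frac{(1+2\delta)R_{j+1}}{R_j/2}\le\frac{1+2\delta}{25}\le\frac1{16},
\]
so the sequence is lacunary for $d'$.

Let $i<j<l\le L+1$. Passing from $d$ to $d'$ adds exactly $\delta R_j$ to each of $(x_i|x_l)_{x_j}$ and $(x_i|x_j)_{x_l}$. The Gromov products for $d'$ are therefore $f_{ij}(x_l)$ and $g_{ij}(x_l)$. As $x_l$ and $o$ both belong to $V_j$, we have
\[
\abs{f_{ij}(x_l)-f_{ij}(o)}\le\eta f_{ij}(o),\qquad g_{ij}(x_l)\le(1+\eta)g_{ij}(o)\le2g_{ij}(o).
\]
These are the inequalities (\ref{eq:stable-products}) for $d'$, so the sequence is $\eta$-stable.
\end{proof}

\section{Consequences}\label{sec:consequences}

We now combine the results of Sec.~\ref{sec:layers}, first with $\delta=0$ (Sec.~\ref{sec:isometric}) and then with $\delta>0$ (Sec.~\ref{sec:almost}).

\subsection{Isometric subspaces}\label{sec:isometric}

\begin{theorem}\label{thm:isometric}
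Let $k\ge2$. Every metric space $X$ with
\[
\log\abs X\ge Ck^6\big(k+\log s(X)\big)
\]
has an $\ell_1$-embeddable subspace with $k$ points.
\end{theorem}

\begin{proof}
If $X$ has an almost equilateral $k$-point subspace, apply Cor.~\ref{cor:equilateral}. Otherwise, Prop.~\ref{prop:extract} with $\delta=0$ gives a lacunary, $2^{-k}$-stable sequence of length $k^3$ for the metric $d'=d$. By Prop.~\ref{prop:overlap} it has an overlapping subsequence of length $k$. This subsequence is still lacunary and $2^{-k}$-stable, so Thm.~\ref{thm:layers} applies.
\end{proof}

Solving for $k$ and using Ex.~\ref{ex:scales}, we obtain:

\begin{corollary}\label{cor:integer}
\begin{enumerate}[label=(\roman*)]
\item For all $D\ge4$, we have $R_1(n;D)\ge c\,\kappa(n,D)$.
\item For all $K\ge2$, every $n$-point metric space with at most $K$ distinct nonzero distances has an $\ell_1$-embeddable subspace of size at least $c\,\kappa(n,2^K)$.
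\end{enumerate}
\end{corollary}

\begin{remark}
Part (i) gives $\Omega((\log n)^{1/7})$ points for all $D\le2^{2^{(\log n)^{1/7}}}$. This covers shortest-path metrics of connected $n$-vertex graphs whose weights are positive integers with polylogarithmically many digits. A direct search for an almost equilateral subspace would use about $k\log D$ colors in Ramsey's theorem, and that gives nothing once $D\ge n$.
\end{remark}

\subsection{Almost isometric subspaces}\label{sec:almost}

The next statement holds for arbitrary real distances.

\begin{theorem}\label{thm:almost}
For $0<\eps\le\frac14$, we have $R_1(1+\eps,n)\ge c\,\kappa(n,1/\eps)$.
\end{theorem}

\begin{proof}
Put $\delta:=\eps/4$, so that $\sigma=\log(1/\eps)+5$ in Prop.~\ref{prop:extract}. Let $k:=\lfloor c'\kappa(n,1/\eps)\rfloor$ for a small absolute constant $c'$. We may assume that $k\ge2$, and then $\log n\ge Ck^6(k+\log\sigma)$.

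Let $X$ have $n$ points. If it has an almost equilateral $k$-point subspace, apply Cor.~\ref{cor:equilateral}. Otherwise, Props.~\ref{prop:extract} and \ref{prop:overlap} and Thm.~\ref{thm:layers} give $k$ points and an $\ell_1$-embeddable metric $d'$ on them with $d\le d'\le(1+\eps)d$.
\end{proof}

\section{Random metrics and the upper bound}\label{sec:random}

In this section we determine the size of the largest $\ell_1$-embeddable subspace of a random metric space, and deduce the upper bound for $R_1(n)$.

Let $U_n$ be the $n$-point space whose distances $u_{xy}$ are independent and uniform on $[1,2)$. The triangle inequality holds automatically. For $o\in S\subset U_n$, let
\[
H_S:=\big((x|y)_o\big)_{x,y\in S\setminus\{o\}}+I,
\]
where $I$ is the identity matrix and $o$ is the first point of $S$ in a fixed ordering. The term $I$ leaves room to round the distances to integers later.

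\begin{lemma}\label{lem:volume}
If $\abs S=k$, then $H_S$ is positive semidefinite with probability at most $2^{-\frac14k^2\log k+O(k^2)}$.
\end{lemma}

\begin{proof}
Condition on the distances from $o$. The diagonal entries of $H_S$ are then fixed and less than $3$. The entries above the diagonal are independent, and each is uniform on an interval of length $\frac12$.

Let $H_m$ be the leading $m\times m$ block, where $1\le m\le k-2$, and let $v\in\R^m$ be the column that borders it in $H_{m+1}$. Condition on $H_m$, and assume that it is positive semidefinite. Suppose that $H_{m+1}$ is positive semidefinite too. If $H_m$ is singular, then $v$ lies in the range of $H_m$, which has probability zero. Otherwise $v^{\mathsf T}H_m^{-1}v\le3$.

Let $\omega_m\le(2\pi e/m)^{m/2}$ be the volume of the Euclidean unit ball in $\R^m$. By Hadamard's inequality, the ellipsoid $\{v:v^{\mathsf T}H_m^{-1}v\le3\}$ has volume
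\[
\omega_m3^{m/2}\sqrt{\det H_m}\le3^m\omega_m .
\]
The density of $v$ is at most $2^m$. So the conditional probability that $H_{m+1}$ is positive semidefinite is at most $6^m\omega_m\le(615/m)^{m/2}$. The product of these bounds over $m=1,\dots,k-2$ gives the result.
\end{proof}

\begin{theorem}\label{thm:random}
Fix $0<\gamma<1$. With probability tending to $1$, the size of the largest $\ell_1$-embeddable subspace of $U_n$ lies between
\[
k_-:=\Big\lfloor(4-\gamma)\frac{\log n}{\log\log n}\Big\rfloor
\qquad\text{and}\qquad
k_+:=\Big\lceil(4+\gamma)\frac{\log n}{\log\log n}\Big\rceil .
\]
\end{theorem}

\begin{proof}
($\le$) Let $k:=k_+$, so that $k\log k=(4+\gamma+o(1))\log n$ and $k=o(\log n)$. By Lem.~\ref{lem:volume}, the expected number of $k$-element sets $S$ for which $H_S$ is positive semidefinite is at most
\begin{equation}\label{eq:union}
n^k\,2^{-\frac14k^2\log k+O(k^2)}=2^{-(\gamma/4+o(1))k\log n}\longrightarrow0 .
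\end{equation}
By Lem.~\ref{lem:psd}, every $\ell_1$-embeddable $k$-point subspace is such a set.

($\ge$) Let $k:=k_-$ and $p:=(\log n)^{-1/2}$. Join $x$ and $y$ when $\abs{u_{xy}-\frac32}\le p/2$. This defines a random graph in which edges appear independently with probability $p$.

Let $Z$ be the number of its $k$-cliques. We use the usual second moment argument \cite{bollobas-erdos}. Two independent uniform $k$-sets share exactly $j$ points with probability at most $(k^2/n)^j$. Moreover $p^{-k/2}\le n^{1-\gamma/4}$. Hence
\[
\frac{\mathbb E Z^2}{(\mathbb EZ)^2}\le1+\sum_{j=2}^k\Big(\frac{k^2}n\Big)^jp^{-j(j-1)/2}
\le1+\sum_{j=2}^k\big(k^2n^{-\gamma/4}\big)^j=1+o(1).
\]
So a $k$-clique exists with probability tending to $1$.

Condition on the graph and choose a $k$-clique $S$. The distances within $S$ are still independent, and each is uniform on $[\frac32-\frac p2,\frac32+\frac p2]$. Write
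\[
\big(\cos(\pi u_{xy}/3)\big)_{x,y\in S}=I+E,
\]
with $u_{xx}=0$. The matrix $E$ is symmetric with zero diagonal. Its entries above the diagonal are independent, have mean zero, and are at most $p$ in absolute value. Any such $k\times k$ matrix has operator norm at most $Cp\sqrt k$ with probability at least $1-4e^{-k}$ \cite[Cor.~4.4.8]{vershynin}. Since $p\sqrt k\to0$, the matrix $I+E$ is positive definite with probability tending to $1$. Lem.~\ref{lem:sphere}, with $\theta=\frac32$, now shows that $S$ is $\ell_1$-embeddable.
\end{proof}

\begin{corollary}\label{cor:upper}
For all $D\ge\log n$, we have
\[
R_1(n)\le R_1(n;D)\le(4+o(1))\frac{\log n}{\log\log n}.
\]
If also $D\le2^{2^{(\log n)^{1-\gamma}}}$ for a fixed $0<\gamma<1$, then $R_1(n;D)\ge c\,(\log n)^{\min\{1/7,\,\gamma/6\}}$.
\end{corollary}

\begin{proof}
The first inequality is immediate, and the last statement follows from Cor.~\ref{cor:integer}.

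For the upper bound, let $k:=k_+$ be as in Thm.~\ref{thm:random}, for an arbitrarily small value of its parameter. By (\ref{eq:union}), for large $n$ there is an outcome of $U_n$ in which no $k$-element set $S$ has $H_S$ positive semidefinite. Put $d(x,y):=\lfloor k\,u_{xy}\rfloor$. This is a metric with nonzero values in $\{k,\dots,2k-1\}$, and $2k-1\le\log n$ for large $n$.

Suppose that a $k$-element set $S$ is $\ell_1$-embeddable for $d$. By Lem.~\ref{lem:psd}, its matrix $G$ of Gromov products for $d/k$ is positive semidefinite. Each entry of $H_S-I-G$ has absolute value at most $1/k$, so this $(k-1)\times(k-1)$ matrix has operator norm less than $1$. Hence $H_S$ is positive semidefinite, a contradiction.
\end{proof}

\section{Discussions}\label{sec:discussions}

Two questions are left open.

\medskip
\noindent\emph{(1) Is $R_1(n)$ at least a power of $\log n$?} The hypothesis on $s(X)$ enters only in Step~1 of Prop.~\ref{prop:extract}, where the functions $f_{ij}$ and $g_{ij}$ must take a large share of their values in one cell. Thm.~\ref{thm:isometric} shows that an $n$-point space with no $\ell_1$-embeddable $k$-point subspace, where $k\le c(\log n)^{1/7}$, has at least $n^{c/k^6}$ scales. Thm.~\ref{thm:almost} shows that such a space still has $k$-point subspaces that are doubly exponentially close to being $\ell_1$-embeddable. Our method does not treat these spaces.

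\medskip
\noindent\emph{(2) What is the correct exponent for integer metrics?} We have not tried to optimize the exponent $1/7$. It comes from the length $k^3$ in Prop.~\ref{prop:overlap}, the number of pairs in a sequence of that length, and the precision $2^{-k}$ in Thm.~\ref{thm:layers}. We do not know whether random metrics are extremal up to a constant factor, even when $D$ is polynomial in $n$.

\end{document}
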